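\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar\beta}
\newcommand{\bT}{\bar\Theta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title{On the importance sampling of binary contingency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2005, Chen, Diaconis, Holmes and Liu proposed to estimate the number of $0/1$ matrices with given row and column sums by generating them one column at a time. Bez\'akov\'a, Sinclair, \v{S}tefankovi\v{c} and Vigoda then found margins for which this takes exponentially many samples. Their experiments suggested that regular margins behave much better, and they asked under which conditions the algorithm works well. The known positive result, due to Blanchet, requires bounded row sums.

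We determine the variance of the estimator asymptotically, for arbitrary row sums and for tables of any shape. Our assumption is that the mean Hamming distance between two columns is large, and large compared with the spread of the column sums. For $n\times n$ tables with all line sums $d$, the relative variance tends to $0$ uniformly in $d$, and is equivalent to $(\log n)/n$ as soon as $\min(d,n-d)\ge 2\log^2 n$. For irregular margins we locate the transition to superpolynomial behaviour, and we find the number of samples that is then needed.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{binary contingency table} is a matrix with entries in $\{0,1\}$. Let $\Omega$ be the set of $m\times n$ tables with row sums $r_1,\dots,r_m\in\{0,\dots,n\}$ and column sums $c_1,\dots,c_n$, where $\sum r_i=\sum c_j$. Chen, Diaconis, Holmes and Liu~\cite{CDHL} generate an element of $\Omega$ column by column, say from right to left. Assume that columns $1,\dots,k$ are still empty, and that row $i$ lacks $r'_i$ ones. Then column $k$ is filled with independent Bernoulli variables of parameters $r'_i/k$, conditioned to have sum $c_k$. If this condition has probability $0$, the run fails.

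Let $p(M)$ be the probability of obtaining the table $M$. Set $X=1/p(M)$ if the output is $M$, and $X=0$ in case of failure. Then
\begin{equation}\label{moments}
\E(X)=|\Omega|\qquad\hbox{and}\qquad \E(X^2)=\sum_{M\in\Omega}\frac1{p(M)}.
\end{equation}
The mean of $N$ independent copies of $X$ is thus an unbiased estimator of $|\Omega|$. It is accurate when $N$ is much larger than the \emph{relative variance} $\Var(X/|\Omega|)$.

This is a standard example of sequential importance sampling, but little has been proved about it. Blanchet~\cite{Bl} established the efficiency of a sampler of this type when the row sums are bounded, $\sum c_j^2=O(\sum c_j)$ and $\max c_j^2=o(\sum c_j)$. Bayati, Kim and Saberi~\cite{BKS} analysed a different algorithm, for sparse graphs. In the other direction, Bez\'akov\'a, Sinclair, \v{S}tefankovi\v{c} and Vigoda~\cite{BSSV} proved that exponentially many samples are needed for certain margins with one heavy row and one heavy column. They gave experimental evidence that the algorithm is efficient for regular margins. They described the search for conditions under which it performs well as ``perhaps, the most interesting open problem in the area''.

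\medskip
We solve this problem for a large class of margins, by computing the variance. Let $n\ge4$. The row sums enter the answer through three numbers. With
$$
u_i=\frac{r_i(n-r_i)}{n(n-1)}\qquad\hbox{and}\qquad y_i=\frac{r_i-1}{n-2},
$$
they are
\begin{equation}\label{VAB}
V=\sum_i u_i,\qquad A=\min_{z\in\mathbb R}\sum_i u_i(y_i-z)^2,\qquad B=\frac{n-2}{n-3}\sum_i u_iy_i(1-y_i).
\end{equation}
In every table of $\Omega$, the mean Hamming distance between two distinct columns is $2V$. We assume that $V>0$. The column sums enter through their empirical variances. For $3\le k\le n$, let
$$
\sigma_k^2=\sum_{j<l<k}\frac{(c_j-c_l)^2}{(k-1)(k-2)},\qquad
\beta_k=\frac{\sigma_k^2-V}{V^2},\qquad
\bb_k=\max_{3\le j\le k}\frac{\sigma_j^2+V}{V^2}.
$$
Our main term is
\begin{equation}\label{Theta}
\Theta=\sum_{k=3}^n\omega_k\left(A+\frac B{k-2}-\frac B{n-2}\right),\qquad\hbox{where}\quad \omega_k=\frac{(k-2)^2}{k(k-1)}\,\beta_k^2 .
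\end{equation}
The error will be measured by $\bT=\sum_{k=3}^n\bb_k^2(A+B/k)$ and by the parameter $\eps$ defined by
$$
\delta_k=\frac1k\sum_{j<k}|c_k-c_j|,\qquad
\Delta=\max_j c_j-\min_j c_j+\sum_{k=2}^n\frac{\delta_k}k,\qquad
\eps=\sqrt{\Delta/V}+V^{-1/5}.
$$

\begin{Theorem}\label{main}
There exists $\eps_0>0$ such that, for all margins with $\eps\le\eps_0$, the set $\Omega$ is non-empty and, for $1/2\le s\le2$,
$$
\log\E\big((X/|\Omega|)^s\big)=\frac{s(s-1)}2\,\Theta+O\big(\eps\bT+e^{-\sqrt V}\big).
$$
The implied constant is absolute. In particular,
$$
\Var(X/|\Omega|)=\exp\Big(\Theta+O\big(\eps\bT+e^{-\sqrt V}\big)\Big)-1 .
$$
\end{Theorem}

Let us comment on the hypothesis. In practice the columns are sorted by their sums. Then $\delta_k=(k-1)|\bar c_k-\bar c_{k-1}|$, where $\bar c_k$ is the mean of $c_1,\dots,c_k$, so that $\Delta\le2(\max c_j-\min c_j)$. For an arbitrary order the factor $2$ becomes $1+\log n$. Moreover, if no row is more than three quarters full, $V$ is of the order of $\bar c_n$. For sorted columns we then only ask that the column sums exceed a constant, and differ by at most a small fixed fraction of their mean. In the cases of regular, equal or two-valued column sums considered below, $\bT$ has the same order as $\Theta$.

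Here are three consequences.
\begin{itemize}
\item For $n\times n$ tables with all line sums $d$, the relative variance tends to $0$, uniformly in $d$. This confirms the observation of~\cite{BSSV}.
\item If the column sums are equal and $V$ exceeds a constant, polynomially many samples (in $n$) suffice if and only if $nA=O(V^2\log n)$.
\item Consider $n\times n$ tables in which half of the rows and half of the columns have sum $(1+\xi)d$, and the other lines have sum $(1-\xi)d$. Here $d\le n/2$, the constant $\xi>0$ is small, and the large columns are filled first. Then polynomially many samples suffice if and only if $d^3=O(n\log n)$.
\end{itemize}

\medskip
We start from~\eqref{moments}, as in Bousquet-M\'elou's study of Knuth's sampler for partially directed walks~\cite{BM}. She writes $1/p(w)$ as a product of local factors, which turns the second moment into a weighted enumeration. She then builds the walks one vertical slice at a time, recording the parameter on which the next factors depend, and solves the resulting recursion. For us a slice is a column, and the parameter is the vector of residual row sums. We cannot solve our recursion exactly. However, its solution depends asymptotically on this vector only through the counterparts of $A$ and $B$, and it is the exponential of a linear form in these two statistics.

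Section~\ref{sec:exact} contains the product formula and some other facts valid for all margins. In Section~\ref{sec:ratio} we estimate how the number of completions of a partial table depends on its row sums. Theorem~\ref{main} is proved in Section~\ref{sec:moments}, and the consequences above in Section~\ref{sec:back}. We finish with a discussion of the margins that we do not cover.

\section{Exact results}\label{sec:exact}

\subsection{The probability $p(M)$}
A \emph{state} is a pair $(k,r)$ with $r\in\{0,\dots,k\}^m$ and $\sum r_i=c_1+\dots+c_k$. From now on $r$ denotes the residual row sums in the current state, and $r^{(k)}$ their value when $k$ columns remain. We write
$$
x_i=r_i/k\qquad\hbox{and}\qquad v_i=x_i(1-x_i).
$$
Consider an $m\times k$ table with independent rows, row $i$ being uniform among the $0/1$ vectors of sum $r_i$. Let $H_k(r)$ be the probability that its column sums are $c_1,\dots,c_k$, and $P_k(r)$ the probability that its last column has sum $c_k$. The sampler draws column $k$ from the law $q_k$ of this last column, conditioned on the second event. For the uniform distribution $\pi$ on $\Omega$, the law $\pi_k$ of column $k$ given the state is obtained by conditioning on the first event.

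\begin{Lemma}\label{lem:proba}
If $H_k(r)>0$, then for $t$ in the support of $q_k$,
\begin{equation}\label{Lk}
L_k:=\frac{\pi_k(t)}{q_k(t)}=\frac{P_k(r)H_{k-1}(r-t)}{H_k(r)}=\frac{H_{k-1}(r-t)}{\E_{q_k}H_{k-1}(r-t)}.
\end{equation}
Consequently, for $M\in\Omega$,
$$
\frac1{p(M)}=|\Omega|\,L_1\cdots L_n=\prod_{i=1}^m\binom n{r_i^{(n)}}\prod_{k=1}^nP_k(r^{(k)}).
$$
Moreover $L_1=L_2=1$ and $L_1\cdots L_k\le1/H_k(r^{(k)})$.
\end{Lemma}
\begin{proof}
Given that the last column is $t$, the rest of the table has independent uniform rows with sums $r-t$. Hence~\eqref{Lk} is Bayes' formula. The products telescope, and $H_0=H_1=1$ for all states.
\end{proof}

\noindent{\bf Example.} Take row sums $(2,1)$ and column sums $(1,1,1)$. Then $P_3=5/9$, while $P_2$ is $1/2$ for two of the three tables and $1$ for the third. The values of $1/p(M)$ are $5/2$, $5/2$ and $5$. Thus $\E(X^2)=10$, whereas $\E(X)^2=9$.

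\subsection{Moving a unit between two rows}\label{sec:rows}
By~\eqref{Lk}, we have to compare the values of $H$ at neighbouring states. Let $e_i$ denote the $i$th unit vector, and take two states $(\ell,\rho+e_1)$ and $(\ell,\rho+e_2)$ with $\rho_1>\rho_2$. Let $Y_z$ be the set of vectors of $\{0,1,2\}^\ell$ that have sum $\rho_1+\rho_2+1$ and exactly $z$ entries equal to $2$. For $y\in Y_z$, let $\phi(y)$ be the probability that rows $3,\dots,m$ have column sums $(c_j-y_j)_{j\le\ell}$. Let $g(z)$ be the mean of $\phi$ on $Y_z$. For both states, $H_\ell$ is the expectation of $g$ at the size of the intersection of the first two rows, seen as subsets of $\{1,\dots,\ell\}$.

\begin{Lemma}\label{lem:rows}
Let $Z^*$ be the size of the intersection of two independent uniform subsets of $\{1,\dots,\ell-1\}$, of sizes $\rho_1$ and $\rho_2$. Then
$$
H_\ell(\rho+e_2)-H_\ell(\rho+e_1)=\frac{\rho_1-\rho_2}\ell\,\E\big(g(Z^*+1)-g(Z^*)\big).
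$$
\end{Lemma}
\begin{proof}
Take independent uniform subsets of $\{1,\dots,\ell\}$ of sizes $\rho_1$ and $\rho_2$, and let $Z$ be the size of their intersection. Add a uniform new element either to the second set or to the first. The probabilities that the intersection grows differ by
$$
\frac{\rho_1-Z}{\ell-\rho_2}-\frac{\rho_2-Z}{\ell-\rho_1}=\frac{(\rho_1-\rho_2)(\ell-\rho_1-\rho_2+Z)}{(\ell-\rho_1)(\ell-\rho_2)}.
$$
The factor $\ell-\rho_1-\rho_2+Z$ counts the elements that lie in neither set, and has mean $(\ell-\rho_1)(\ell-\rho_2)/\ell$. By symmetry, the law of $Z$ biased by this factor is the law of $Z^*$.
\end{proof}

\subsection{The columns of a uniform table}
Fix row sums $r$ for tables with $\ell$ columns, and let $T(\gamma)$ be the number of tables with column sums $\gamma\in\mathbb Z^\ell$. Take $j\ne l$ and let $d=\gamma_j-\gamma_l$. Once the other columns are filled, the set of rows where columns $j$ and $l$ differ is determined. If it has size $h$, it remains to choose $(h+d)/2$ of its elements. Hence
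\begin{equation}\label{twocol}
T(\gamma)=\sum_h\nu_h\binom h{(h+d)/2},
\end{equation}
where the numbers $\nu_h\ge0$ do not change when $\gamma$ is replaced by $\gamma^\pm=\gamma\pm(e_j-e_l)$.

This description also shows that, if $d\ge0$, a uniform table satisfies $\PP(M_{ij}=1)\ge\PP(M_{il}=1)$ for all $i$. The differences add up to $d$. By averaging over $l$, we see that the mean $\mu$ of column $j$ satisfies
\begin{equation}\label{mean}
\sum_i|\mu_i-r_i/\ell|\le\frac1\ell\sum_l|\gamma_j-\gamma_l|.
\end{equation}

\begin{Lemma}\label{lem:chernoff}
Let $t$ be a column of a uniform table with arbitrary margins, or a vector of law $q_k$. Let $\mu=\E(t)$. If $|a_i|\le1$ for all $i$, then
$$
\log\E\, e^{\langle a,t-\mu\rangle}=O\Big(\sum_i\mu_i(1-\mu_i)a_i^2\Big).
$$
\end{Lemma}
\begin{proof}
We use the Lorentzian polynomials of Br\"and\'en and Huh, which were applied to contingency tables in~\cite{BLP}. Let $\mathsf N$ be the linear map $w^\alpha\mapsto w^\alpha/\alpha!$ on polynomials in $w=(w_1,\dots,w_m)$. The following facts are proved in~\cite[Sections~2 and~3.1]{BH}:
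\begin{itemize}
\item the elementary symmetric polynomials $\mathsf e_c$ are Lorentzian;
\item if $\mathsf Nf$ and $\mathsf Nf'$ are Lorentzian, so is $\mathsf N(ff')$;
\item the partial derivatives and the multi-affine part of a Lorentzian polynomial are Lorentzian;
\item a non-zero Lorentzian polynomial is log-concave on the positive orthant.
\end{itemize}
Let $t$ be column $j$ of a uniform table, and discard the empty rows. The multi-affine part of $\partial^{r-\mathbf 1}\mathsf N\big(\prod_{l\ne j}\mathsf e_{\gamma_l}\big)$ is proportional to $\E(w^{\mathbf 1-t})$, which is thus log-concave. By complementing the table, $\E(w^t)$ is log-concave as well. The same holds when $t$ has law $q_k$, since these two polynomials are then elementary symmetric, up to a monomial factor and a rescaling of the variables.

As in~\cite{AJKPV}, we bound the logarithm by its tangent at $w=\mathbf 1$:
$$
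\log\E(w^t)\le\sum\mu_i(w_i-1),\qquad \log\E(w^{\mathbf 1-t})\le\sum(1-\mu_i)(w_i-1).
$$
Now separate the indices with $\mu_i\le1/2$ from the others by the Cauchy--Schwarz inequality. Apply the first bound to the former and the second bound to the latter.
\end{proof}

\section{Asymptotic results for the number of completions}\label{sec:ratio}

In this section and the next one, $\eps\le\eps_0$. The letters $C$ and $\kappa$ denote positive absolute constants, which may change from line to line. The constants in $O(\cdot)$ are absolute, and $\eps_0$ is chosen last. The definition of $\eps$ gives
$$
\Delta+\sqrt V=O(\eps^2V),\qquad \log V=O(\eps^4V),\qquad |\beta_k|\le\bb_k\le2\eps^4 .
$$
We write $\eta_k$ for any quantity that is $O(\exp(-\kappa\eps^2kV))$. Since $\eps^2V\ge V^{3/5}$, we have $\sum_{k\ge1}\eta_k=O(e^{-\sqrt V})$.

For row sums $r$ and $k$ columns, define $V_k$, $A_k$ and $B_k$ by~\eqref{VAB}, with $n$ replaced by $k$ everywhere. We agree that $A_2=B_2=B_3=0$. Observe that $\sum v_i=(1-1/k)V_k$, and that $A_k$ and $B_k$ lie in $[0,V_k]$.

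\begin{Proposition}\label{prop:ratio}
Let $\ell\ge2$.

{\rm(i)} If the state $(\ell,r)$ satisfies $|V_\ell-V|\le4\eps V$, then $H_\ell(r)\ge\exp(-C\eps^4\ell V)$.

{\rm(ii)} Assume $\ell<n$. If $(\ell,\rho+e_i)$ and $(\ell,\rho+e_j)$ are states with $|V_\ell-V|\le3\eps V$, then
$$
\log\frac{H_\ell(\rho+e_j)}{H_\ell(\rho+e_i)}=\frac{\rho_i-\rho_j}\ell\,\big(\beta_{\ell+1}+O(\eps\bb_{\ell+1})\big).
$$
\end{Proposition}

Ratios of this kind are the basis of the enumeration method of Liebenau and Wormald~\cite{LW}. For nearly regular margins, the main term in (ii) is the one suggested by the formulas of~\cite{CGM,LW}. Here we need arbitrary row sums, all widths down to $\ell=2$, and an error proportional to $\rho_i-\rho_j$. We obtain this by reducing the question to a second difference in the column sums, for which a rough estimate is enough. The \emph{range} of a vector is the difference between its largest and smallest entries.

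\begin{Lemma}\label{lem:cols}
Fix row sums with $|V_\ell-V|\le4\eps V$, where $\ell\ge2$, and let $\gamma$ have range at most $\Delta+2$. With the notation of~\eqref{twocol}, we have $T(\gamma^\pm)=(1+O(\eps^2))T(\gamma)$ and
$$
\frac{T(\gamma^+)+T(\gamma^-)}2=T(\gamma)\left(1+\frac{d^2-2V}{2V^2}+O\Big(\eps\,\frac{d^2+V}{V^2}\Big)\right).
$$
\end{Lemma}
\begin{proof}
Take a uniform table whose column sums have range at most $\Delta+4$. Let $t,t'$ be two of its columns, and $h=\|t-t'\|_1$. We first prove that $h=2V+O(\eps V)$ with probability $1-\eta_1$.

With $x=r/\ell$, we have
$$
\|t-x\|_1=2\sum v_i+\sum(1-2x_i)(t_i-x_i).
$$
By~\eqref{mean} and Lemma~\ref{lem:chernoff}, the last sum is at most $\eps V$ in absolute value, with probability $1-\eta_1$. Fix such a $t$. Then $t'$ is a column of a uniform table with $\ell-1$ columns. By~\eqref{mean}, its conditional mean $\mu'$ satisfies
$$
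\E(h\mid t)=\|t-\mu'\|_1=\Big\|t-\frac{r-t}{\ell-1}\Big\|_1+O(\Delta+1)=\frac\ell{\ell-1}\|t-x\|_1+O(\Delta+1).
$$
This is $2V+O(\eps V)$. Moreover $h$ is affine in $t'$ with coefficients $\pm1$, and $\sum\mu_i'(1-\mu_i')\le\|t-\mu'\|_1=O(V)$. A second application of Lemma~\ref{lem:chernoff} proves the claim.

Hence, for each of $\gamma$, $\gamma^+$ and $\gamma^-$, restricting the sum~\eqref{twocol} to $|h-2V|\le C\eps V$ multiplies it by $1-\eta_1$. (This is trivially true if the sum vanishes.) For these values of $h$, the ratio of the binomial coefficients for $\gamma^\pm$ and for $\gamma$ is $(h\mp d)/(h\pm d+2)=1+O(\eps^2)$. The mean of the two ratios is
$$
1+\frac{2(d^2-h-2)}{(h+2)^2-d^2}.
$$
Since $\eta_1=O(\eps/V)$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
(i) In the table with independent rows, each column sum is an integer variable of variance $O(V)$, and thus has entropy $O(\log V)$. Hence the most likely vector of column sums has probability at least $\exp(-C\ell\log V)$.

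By~\eqref{twocol}, moving a unit from one column sum to another that is smaller by at least $2$ does not decrease $T$. So the maximum is attained at the vectors of range at most $1$, which are permutations of one another. One reaches such a vector from $(c_1,\dots,c_\ell)$ in at most $\ell\Delta$ moves from a largest entry to a smallest one. By Lemma~\ref{lem:cols}, each move multiplies $T$ by $1+O(\eps^2)$. This proves (i), because $\log V+\eps^2\Delta=O(\eps^4V)$.

\smallskip
(ii) By symmetry we may assume that $(i,j)=(1,2)$ and $\rho_1>\rho_2$. We use the notation of Section~\ref{sec:rows}. The integers $z$ for which $Y_z\ne\emptyset$ form an interval. We claim that if $z$ and $z+1$ belong to it, then
\begin{equation}\label{gratio}
g(z+1)=g(z)\big(1+\beta_{\ell+1}+O(\eps\bb_{\ell+1})\big).
\end{equation}
Choose a uniform ordered pair $(j,l)$ of distinct columns, and then $y$ uniformly in $Y_z$ subject to $y_j=y_l=1$. Then $y$ is uniform in $Y_z$, and each of $y\pm(e_j-e_l)$ is uniform in $Y_{z+1}$. Let $g_{jl}$ be the mean of $\phi(y)$ given $(j,l)$. Deleting two rows changes $V_\ell$ by at most $1$, so Lemma~\ref{lem:cols} applies to $\phi$, with $d=c_j-c_l$. It shows that $g(z+1)-g(z)$ is the mean over $(j,l)$ of
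$$
g_{jl}\left(\frac{(c_j-c_l)^2-2V}{2V^2}+O\Big(\eps\,\frac{(c_j-c_l)^2+V}{V^2}\Big)\right).
$$
Any pair of columns is sent to any other by at most two transpositions, and transposing two entries of $y$ takes at most two unit moves. The first part of Lemma~\ref{lem:cols} thus gives $g_{jl}=(1+O(\eps^2))g(z)$. As the mean of $(c_j-c_l)^2$ is $2\sigma_{\ell+1}^2$, we obtain~\eqref{gratio}.

In the proof of Lemma~\ref{lem:rows}, replace the element $\ell$, in each set that contains it, by a uniform new element. This couples $Z^*$ with $Z$ so that $|Z^*-Z|\le2$. Hence~\eqref{gratio} implies $\E\, g(Z^*)=(1+O(\bb_{\ell+1}))H_\ell(\rho+e_1)$. We now insert~\eqref{gratio} in Lemma~\ref{lem:rows}, divide by $H_\ell(\rho+e_1)$, which is positive by (i), and take logarithms.
\end{proof}

\section{Asymptotic results for the moments}\label{sec:moments}

We call a state \emph{good} if $|V_k-V|\le\eps V$, and \emph{fair} if $|V_k-V|\le2\eps V$. We first study the law $q_k$ and the evolution of $V_k$. We then estimate one step of the recursion, and finally iterate.

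\subsection{The law of the proposed column}
The covariance estimate behind part (ii) below goes back to H\'ajek~\cite{Ha}. Part (iii) adapts the martingale arguments of~\cite{PP,AP}.

\begin{Lemma}\label{lem:q}
Let $(k,r)$ be a good state, let $t$ have law $q_k$, and let $\mu=\E(t)$.

{\rm(i)} We have $\mu_i=x_i+v_i\lambda_i$, where $\lambda_i=O(\eps^2)$ and $\lambda_i-\lambda_j=O(\eps^2|x_i-x_j|)$.

{\rm(ii)} Let $D=\min_z\sum v_i(x_i-z)^2$. For $|\theta|\le\eps^2$,
$$\log\E\, e^{\theta\langle x,t-\mu\rangle}=(1+O(\eps^2))\,\theta^2D/2.$$

{\rm(iii)} If $|f(t)-f(t')|\le\sum a_i|t_i-t'_i|$ for all $t,t'$, with $0\le a_i\le1/8$, then
$$\log\E\, e^{f-\E f}=O\Big(\sum v_ia_i^2\Big).$$
\end{Lemma}
\begin{proof}
Let $v=\sum v_i$, which is of order $V$. Tilt $q_k$ by $e^{\theta\langle x,t\rangle}$. For any $\psi$, the result is the conditioned law of Bernoulli variables with odds $e^{\psi+\theta x_i}x_i/(1-x_i)$. Since $|c_k-\sum x_i|\le\Delta$, there is a $\psi=O(\eps^2)$ for which their means add up to $c_k$. Their variances are then $\tilde v_i=(1+O(\eps^2))v_i$.

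Fix $i\ne j$. Let $S$ be the sum of the $m-2$ other variables, let $\tilde v$ be its variance, and let $p_h=\PP(S=c_k-h)$ for $h=0,1,2$. The characteristic function $\varphi$ of $S-c_k+1$ satisfies $|\varphi(\xi)|\le e^{-\kappa V\xi^2}$ on $[-\pi,\pi]$, and $\varphi(\xi)=\exp(-\tilde v\xi^2/2+O(|\xi|+V|\xi|^3))$ for $|\xi|\le V^{-1/3}$. Fourier inversion gives $p_h=(1+O(V^{-1/2}))/\sqrt{2\pi\tilde v}$ and
$$
p_1^2-p_0p_2=\frac1{4\pi^2}\iint\varphi(\xi)\varphi(\xi')\big(1-\cos(\xi-\xi')\big)\,d\xi\, d\xi'=\frac{1+O(V^{-1/2})}{2\pi\tilde v^2}.
$$
The probability $P$ that all $m$ variables add up to $c_k$ is a convex combination of the $p_h$. Thus, under the tilted law,
$$
\Cov(t_i,t_j)=-\tilde v_i\tilde v_j(p_1^2-p_0p_2)/P^2=-(1+O(\eps^2))\,v_iv_j/v.
$$
As $\sum t_i$ is constant, $\Var\langle x,t\rangle=-\sum_{i<j}\Cov(t_i,t_j)(x_i-x_j)^2=(1+O(\eps^2))D$. Integrating twice in $\theta$ gives (ii).

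Now define $p_h$ and $P$ from the original parameters $x_i$ instead. The case $\theta=0$ above shows that $p_h=(1+O(\eps^2))P$. A direct calculation gives $\mu_i=x_i+v_i\lambda_i$, with
$$
\lambda_i=\big((1-x_j)(p_1-p_0)+x_j(p_2-p_1)\big)/P,
$$
an expression that does not depend on $j$. Hence $\lambda_i-\lambda_j=(x_j-x_i)(p_2-2p_1+p_0)/P$, and (i) follows.

For (iii), reveal the coordinates in order of decreasing $a_i$. Given the past, the laws of the later coordinates when $t_i=0$ and when $t_i=1$ are those of the same Bernoulli variables, conditioned on two consecutive sums. Such laws are stochastically ordered~\cite{Ef}, so they can be coupled to differ in one coordinate. Let $\xi_i=t_i$ if $x_i\le1/2$ and $\xi_i=1-t_i$ otherwise, and let $\hat\xi_i$ be its mean given the past. The coupling shows that $2(f-\E f)=\sum b_i(\xi_i-\hat\xi_i)$, with $b_i$ predictable and $|b_i|\le4a_i\le1/2$. Since $e^{b-b^2}\le1+b$ for $|b|\le1/2$,
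$$
\E\big(e^{b_i(\xi_i-\hat\xi_i)-16a_i^2\xi_i}\mid\hbox{past}\big)\le e^{-b_i\hat\xi_i}(1+b_i\hat\xi_i)\le1 .
$$
By Cauchy--Schwarz, $(\E\, e^{f-\E f})^2\le\E\exp(16\sum a_i^2\xi_i)$. We conclude with Lemma~\ref{lem:chernoff}, because $\E(\xi_i)=O(v_i)$ by (i).
\end{proof}

\subsection{Good states are rarely left}
Let $\cF$ be the event that the state reached after the current step is fair. Let $\tau$ be the largest $k\ge3$ such that $(k,r^{(k)})$ is not good, with $\tau=2$ if there is none.

\begin{Lemma}\label{lem:good}
From a good state $(k,r)$ with $k\ge3$, the event $\cF$ has probability $1-\eta_k$, under $q_k$ and under $\pi_k$. Moreover $\pi(\tau=k)=\eta_k$ for $k\ge3$.
\end{Lemma}
\begin{proof}
If column $k$ is $t$, then
\begin{equation}\label{Vstep}
V_{k-1}-V_k=\sum_i\frac{(2r_i-k)(t_i-x_i)}{(k-1)(k-2)}.
\end{equation}
The coefficients are $O(1/k)$. From a good state, this increment has mean $O(\delta_k/k)$ under $\pi_k$, by~\eqref{mean}, and $O(\eps^2V/k)$ under $q_k$, by Lemma~\ref{lem:q}. In both cases $\sum\mu_i(1-\mu_i)=O(V)$. By Lemma~\ref{lem:chernoff}, the centred increment has log-Laplace transform $O(\theta^2V/k^2)$ for $|\theta|\le\kappa k$. Chernoff's bound with $\theta=\pm\kappa\eps k$ gives the first statement.

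Under $\pi$, add up the increments of the steps $j>\max(k,\tau)$. Their conditional means add up to $O(\Delta)=O(\eps^2V)$. The sum of the centred increments has log-Laplace transform $O(\theta^2V/k)$ for $|\theta|\le\kappa k$. If $\tau=k$, this sum exceeds $\eps V/2$ in absolute value, and the same choice of $\theta$ concludes the proof.
\end{proof}

\subsection{One step of the recursion}
Let $\Gamma_k=\sum_{j=3}^k\bb_j^2/j$. Since $\bb_j$ is non-decreasing, $\Gamma_k\le\bb_k^2\log k$.

\begin{Proposition}\label{prop:step}
Let $(k,r)$ be a good state, with $k\ge3$. Let $|s|\le3$, $|a|\le20k\bb_k^2$ and $|b|\le20\Gamma_k$, with $a=0$ if $k=3$ and $b=0$ if $k\le4$. Set $\cE=\bb_k^2(A_k+B_k/k)$. Then
\begin{multline*}
\log\E_{q_k}\big(L_k^s\,e^{aA_{k-1}+bB_{k-1}}\mathbf 1_\cF\big)=\frac{s(s-1)}2\,\omega_kA_k+a\Big(A_k+\frac{B_k}{(k-2)(k-3)}\Big)+bB_k\\
+O\Big(\eps\cE+\frac{\Gamma_k\delta_k}{kV}B_k\Big)+\eta_k .
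\end{multline*}
The term containing $a$ is absent when $k=3$.
\end{Proposition}
\begin{proof}
We write the exponent as a linear main term plus three perturbations $f_1,f_2,f_3$, and show that the fluctuations of these are negligible. Expectations are taken under $q_k$. We ignore the rows with $r_i\in\{0,k\}$, which are deterministic and contribute nothing to $V_k$, $A_k$ and $B_k$, now or later. Let $u_i$ and $y_i\in[0,1]$ be the quantities of the introduction for the current state, and set
$$
\bar y=\frac1{V_k}\sum u_iy_i,\qquad\zeta_i=y_i-\bar y,\qquad w_i=y_i(1-y_i).
$$
Then $\sum v_i\zeta_i=0$, $\sum v_i\zeta_i^2\le A_k$ and $\sum v_iw_i\le B_k$.

\medskip\noindent{\bf Step 1. The factor $L_k$}\\
For $t\in\cF$, define $f_1$ by
\begin{equation}\label{f1}
\log H_{k-1}(r-t)=\frac{k\beta_k}{k-1}\langle x,t\rangle+f_1(t).
\end{equation}
Take $t,t'\in\cF$. One goes from $t$ to $t'$ by disjoint exchanges of a $0$ and a $1$. By~\eqref{Vstep}, each exchange adds a fixed bounded amount to $V_{k-1}$. We can thus order them so that $V_{k-1}$ stays within $O(1)$ of the interval between its initial and final values. Proposition~\ref{prop:ratio}(ii) then applies to every exchange, and gives
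$$
|f_1(t)-f_1(t')|\le C\eps\bb_k\sum|\zeta_i|\,|t_i-t'_i|.
$$
A Lipschitz function on a subset of a pseudometric space extends to the whole space with the same constant. We extend $f_1$ in this way to the support of $q_k$. By Lemma~\ref{lem:q}(iii),
\begin{equation}\label{b1}
\log\E\, e^{\theta(f_1-\E f_1)}=O(\cE)\qquad\hbox{for }|\theta|\le9/\eps.
\end{equation}
Let $G=\frac{k\beta_k}{k-1}\langle x,t-\mu\rangle$ be the centred main term. Since $D=(k-1)(k-2)^2A_k/k^3$, Lemma~\ref{lem:q}(ii) gives
\begin{equation}\label{bG}
\log\E\, e^{\theta G}=\theta^2\omega_kA_k/2+O(\eps\cE)\qquad\hbox{for }|\theta|\le12.
\end{equation}
If $k=3$, set $f_2=f_3=0$ and go to Step 4.

\medskip\noindent{\bf Step 2. The affine part of the new statistics}\\
The new values $(u'_i,y'_i)$ of $(u_i,y_i)$ are
$$
\Big(\frac{y_i(k-r_i)}{k-1},\ y_i-\frac{1-y_i}{k-3}\Big)\ \hbox{ if }t_i=1,\qquad
\Big(\frac{(1-y_i)r_i}{k-1},\ y_i+\frac{y_i}{k-3}\Big)\ \hbox{ if }t_i=0.
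$$
We have $A_{k-1}=A'-K^2/V_{k-1}$, where
$$
A'=\sum u'_i(y'_i-\bar y)^2\qquad\hbox{and}\qquad K=\sum u'_i(y'_i-\bar y).
$$
Each of $A'$, $K$ and $B_{k-1}$ is a sum over rows, hence an affine function of $t$. (We consider $B_{k-1}$ only when $k\ge5$.) Its value at $t=x$ is obtained by giving the two possible values of $y_i'$ the weights $u_iy_i$ and $u_i(1-y_i)$. One finds:
$$
\begin{array}{c|c|c}
&\hbox{value at }t=x&\hbox{coefficient of }t_i\\ \hline
\rule{0pt}{12pt}A'&A_k+\frac{B_k}{(k-2)(k-3)}&-\frac{2k\,\zeta_iw_i}{(k-1)(k-3)}+O\big(\zeta_i^2/k+w_i/k^2\big)\\[3pt]
K&0&O\big((|\zeta_i|+w_i)/k\big)\\[3pt]
B_{k-1}&B_k&O(w_i/k)
\end{array}
$$
The expectation is the value at $t=x$, plus the sum of the coefficients weighted by $v_i\lambda_i$. We bound these corrections with Lemma~\ref{lem:q}(i).

For $A'$, note that $\lambda_iw_i-\lambda_jw_j=O(\eps^2|\zeta_i-\zeta_j|)$. Together with $\sum v_i\zeta_i=0$, this gives $\sum v_i\lambda_i\zeta_iw_i=O(\eps^2A_k)$. The correction is therefore $O(\eps^2(A_k/k+B_k/k^2))$.

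For $B_{k-1}$, let $\bar\lambda$ be the mean of the $\lambda_i$ with weights $v_i$. Since $\sum v_i\lambda_i=c_k-\bar c_k$, we have $\bar\lambda=O(\delta_k/V)$. Also $\sum v_i(\lambda_i-\bar\lambda)^2=O(\eps^4A_k)$. By Cauchy--Schwarz, the correction is $O(\delta_kB_k/(kV)+\eps^2\sqrt{A_kB_k}/k)$.

Let $f_2=aA'+bB_{k-1}$. As $\sqrt{A_kB_k}\,(\log k)/k=O(A_k+B_k/k)$, we obtain
\begin{equation}\label{Ef2}
\E f_2=a\Big(A_k+\frac{B_k}{(k-2)(k-3)}\Big)+bB_k+O\Big(\eps^2\cE+\frac{\Gamma_k\delta_k}{kV}B_k\Big).
\end{equation}
The coefficients of $f_2$ are $O(\bb_k^2)$, and the sum of their squares weighted by $v_i$ is $O(\bb_k^2\cE)$. By Lemma~\ref{lem:chernoff},
\begin{equation}\label{b2}
\log\E\, e^{\theta(f_2-\E f_2)}=O(\cE)\qquad\hbox{for }|\theta|\le9/\eps.
\end{equation}

\medskip\noindent{\bf Step 3. The quadratic part}\\
Let $f_3=-aK^2/V_{k-1}$ on $\cF$, and $f_3=0$ elsewhere. Write $kK=Y_0+Y$, with $Y_0$ constant and $Y$ centred, and let $Q=A_k+B_k=O(V)$. The table and Lemma~\ref{lem:chernoff} give
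$$
Y_0^2=O(\eps^4VQ),\qquad\log\E\, e^{\theta Y}=O(\theta^2Q)\quad\hbox{for }|\theta|\le\kappa .
$$
Since $|K|\le V_{k-1}$, and $V_{k-1}\ge V/2$ on $\cF$, we have
$$
\frac9\eps|f_3|\le\alpha\,\frac{Y_0^2}{kV}+\alpha\min\Big(|Y|,\frac{Y^2}{kV}\Big),\qquad\hbox{with }\alpha=C\bb_k^2/\eps=O(\eps^7).
$$
The first term is $O(\cE)$. For the second, $e^z\le1+ze^z$ gives
$$
\E\, e^{\alpha\min(|Y|,Y^2/(kV))}\le1+\frac\alpha{kV}\,\E\big(Y^2e^{\alpha\min(|Y|,Y^2/V)}\big).
$$
The last expectation is $O(Q)$. For $Q\le1$, this follows from $Y^2e^{\alpha|Y|}\le C(\cosh(\kappa Y)-1)$. For $Q\ge1$, it follows from the tail bound $\PP(|Y|>z)\le2\exp(-\kappa\min(z,z^2/Q))$ and from $Q=O(V)$. As $\alpha Q/(kV)=O(\cE)$,
\begin{equation}\label{b3}
\log\E\, e^{9|f_3|/\eps}=O(\cE).
\end{equation}

\medskip\noindent{\bf Step 4. Conclusion}\\
Let $R=s(f_1-\E f_1)+(f_2-\E f_2)+f_3$. By~\eqref{b1}, \eqref{b2}, \eqref{b3} and H\"older's inequality, $\log\E\, e^{\theta R}\le C\cE$ for $|\theta|\le1/\eps$. H\"older's inequality also gives
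\begin{align*}
\E\, e^{sG+R}&\le\big(\E\, e^{sG/(1-\eps)}\big)^{1-\eps}\big(\E\, e^{R/\eps}\big)^\eps,\\
\E\, e^{(1-\eps)sG}&\le\big(\E\, e^{sG+R}\big)^{1-\eps}\big(\E\, e^{-(1-\eps)R/\eps}\big)^\eps .
\end{align*}
With~\eqref{bG} and $\omega_kA_k\le\cE$, we get
\begin{equation}\label{GR}
\log\E\, e^{sG+R}=s^2\omega_kA_k/2+O(\eps\cE).
\end{equation}
Moreover $\log\E\, e^{2(sG+R)}\le C\cE=O(\eps^8V)$. By Cauchy--Schwarz and Lemma~\ref{lem:good}, inserting $\mathbf 1_\cF$ in~\eqref{GR} only adds an error $\eta_k$.

By~\eqref{Lk} and~\eqref{f1}, $L_k$ is proportional to $e^{G+f_1-\E f_1}$ on $\cF$. The constant is determined by $\E(L_k\mathbf 1_\cF)=\pi_k(\cF)=1-\eta_k$. The case $s=1$, $a=b=0$ of~\eqref{GR} then shows that, on $\cF$,
$$
\log L_k=G+f_1-\E f_1-\omega_kA_k/2+O(\eps\cE)+\eta_k .
$$
Finally $aA_{k-1}+bB_{k-1}=f_2+f_3$ on $\cF$. The proposition follows from~\eqref{Ef2} and~\eqref{GR}.
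\end{proof}

\subsection{Solving the recursion}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\Omega$ is non-empty by Proposition~\ref{prop:ratio}(i).

\medskip\noindent{\bf Step 1. A supersolution and a subsolution}\\
Let $C_1$ be the constant in the $O(\cdot)$ term of Proposition~\ref{prop:step}, and assume that $C_1\eps\le1$. For $|s|\le3$ and each choice of sign, set $a_2=b_2=b_3=0$ and
\begin{align*}
a_k&=a_{k-1}+\frac{s(s-1)}2\,\omega_k\pm C_1\eps\bb_k^2&&(k\ge3),\\
b_k&=b_{k-1}+\frac{a_{k-1}}{(k-2)(k-3)}\pm\frac{C_1}k\Big(\eps\bb_k^2+\frac{\Gamma_k\delta_k}V\Big)&&(k\ge4).
\end{align*}
Write $\Lambda_k^\pm(s)=a_kA_k+b_kB_k$. Since $\bb_k$ is non-decreasing and $\sum\delta_k/k\le\eps^2V$, we have $|a_k|\le7(k-2)\bb_k^2$ and $|b_k|\le16\Gamma_k$. For the same reasons, the signed terms contribute $O(\eps\sum\bb_k^2)$ to $a_n$ and $O(\eps\Gamma_n)$ to $b_n$. As
$$\sum_{j=k+1}^n\frac1{(j-2)(j-3)}=\frac1{k-2}-\frac1{n-2},$$
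we recognize~\eqref{Theta}:
$$
\Lambda_n^\pm(s)=\frac{s(s-1)}2\,\Theta+O(\eps\bT).
$$
By Proposition~\ref{prop:step}, from any good state,
$$
\E_{\pi_k}\big(L_k^{s-1}e^{\Lambda^+_{k-1}(s)}\mathbf 1_\cF\big)\le e^{\Lambda_k^+(s)+\eta_k},
$$
and the reverse inequality holds for $\Lambda^-$. Let $L=\prod_{k>\tau}L_k$, and let $\cN$ be the event that the state at time $\tau$ is fair. Iterating from $k=n$ until time $\tau$ gives
\begin{equation}\label{stopped}
\begin{aligned}
\log\E_\pi\big(L^{s-1}e^{\Lambda_\tau^+(s)}\mathbf 1_\cN\big)&\le s(s-1)\Theta/2+C\big(\eps\bT+e^{-\sqrt V}\big),\\
\log\E_\pi\big(L^{s-1}e^{\Lambda_\tau^-(s)}\mathbf 1_\cN\big)&\ge s(s-1)\Theta/2-C\big(\eps\bT+e^{-\sqrt V}\big).
\end{aligned}
\end{equation}

\medskip\noindent{\bf Step 2. The columns filled after time $\tau$}\\
Now let $1/2\le s\le2$. Write $U_k=L_1\cdots L_k$ and $\Phi_k=\E_\pi(U_k^{s-1}\mid r^{(k)})$. The moment we want is $\Phi_n$, and $\Phi_2=1$.

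From a fair state, $U_k\le\exp(C\eps^4kV)$ by Lemma~\ref{lem:proba} and Proposition~\ref{prop:ratio}(i). Also $\E_\pi(1/U_k\mid r^{(k)})\le1$, since this is the probability that the sampler completes the table. By Jensen's inequality, it follows that
\begin{equation}\label{crude}
\log\E_\pi(U_k^\theta\mid r^{(k)})=O(\eps^4kV)\qquad\hbox{for }-1\le\theta\le2 .
\end{equation}
From a good state, Cauchy--Schwarz, \eqref{crude} and Lemma~\ref{lem:good} show that the complement of $\cF$ contributes only a fraction $\eta_k$ of $\Phi_k$. That is,
$$
\Phi_k=(1+\eta_k)\,\E_{\pi_k}\big(L_k^{s-1}\Phi_{k-1}\mathbf 1_\cF\big).
$$
By iteration,
$$
\log\Phi_n=\log I+O(e^{-\sqrt V}),\qquad\hbox{where}\quad I=\E_\pi\big(L^{s-1}\Phi_\tau\mathbf 1_\cN\big).
$$

\medskip\noindent{\bf Step 3. Conclusion}\\
Let $J=\tau\mathbf 1_{\tau\ge3}$. On $\cN$, the quantities $\log\Phi_\tau$ and $\Lambda_\tau^\pm$ are $O(\eps^4JV)$. Define $s_\pm$ by $s_+-1=(s-1)/(1-\eps)$ and $s_--1=(s-1)(1-\eps)$. H\"older's inequality gives
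\begin{align*}
I&\le\Big(\E_\pi\big(L^{s_+-1}e^{\Lambda_\tau^+(s_+)}\mathbf 1_\cN\big)\Big)^{1-\eps}\big(\E_\pi e^{C\eps^3JV}\big)^\eps,\\
\E_\pi\big(L^{s_--1}e^{\Lambda_\tau^-(s_-)}\mathbf 1_\cN\big)&\le I^{1-\eps}\big(\E_\pi e^{C\eps^3JV}\big)^\eps .
\end{align*}
By Lemma~\ref{lem:good}, $\E_\pi e^{C\eps^3JV}=1+O(e^{-\sqrt V})$ when $\eps_0$ is small enough. Since $s_\pm=s+O(\eps)$ and $\Theta=O(\bT)$, the theorem follows from~\eqref{stopped}.
\end{proof}

\section{Back to the efficiency of the algorithm}\label{sec:back}

\subsection{The number of samples}
Chatterjee and Diaconis~\cite{CD} have stressed that the variance can overestimate the number of samples required. Here the right number is about the square root of the relative variance. Let $\bar X_N$ be the mean of $N$ independent copies of $X/|\Omega|$.

\begin{Corollary}\label{cor:samples}
There exists $\kappa>0$ with the following property. Let $0<\xi\le1/2$, and assume that $\eps\le\eps_0$ and $\eps\bT\le\kappa\xi^2\Theta$. Then
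\begin{align*}
\E\,|\bar X_N-1|^{1+\xi}&=O(e^{-\xi^2\Theta/4})&&\hbox{if }N\ge e^{(1/2+\xi)\Theta},\\
\E\,\bar X_N^{1-\xi}&=O(e^{-\xi^2\Theta/4})&&\hbox{if }N\le e^{(1/2-\xi)\Theta}.
\end{align*}
\end{Corollary}
\begin{proof}
For $1\le s\le2$, the $s$th absolute moment of a sum of independent centred variables is at most twice the sum of their $s$th absolute moments~\cite{vBE}. Hence $\E|\bar X_N-1|^s\le4N^{1-s}\E\bar X_1^s$. For $s\le1$, subadditivity of $z\mapsto z^s$ gives $\E\bar X_N^s\le N^{1-s}\E\bar X_1^s$. Apply Theorem~\ref{main} with $s=1\pm\xi$.
\end{proof}

When $\Theta$ is large, the second bound says that $|\Omega|$ is underestimated, with high probability, by a factor exponential in $\Theta$.

\subsection{Equal column sums}
In this case $\Delta=0$ and $\bb_k=-\beta_k=1/V$, so that
$$
\Theta\asymp\bT\asymp\frac{nA+B\log n}{V^2},
$$
where $\asymp$ denotes equality up to absolute constant factors. Recall that $B\le V$. When $V$ exceeds a constant, Theorem~\ref{main} and Corollary~\ref{cor:samples} thus give the criterion $nA=O(V^2\log n)$ of the introduction.

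If moreover all row sums are equal to $d$, then $A=0$ and
\begin{equation}\label{regular}
\Theta=\Big(1-\frac1d\Big)\Big(1-\frac1{n-d}\Big)\frac{\log n+O(1)}m .
\end{equation}

\begin{Corollary}
For $n\times n$ tables with all line sums $d$, the relative variance tends to $0$ as $n\to\infty$, uniformly in $d$. If $\min(d,n-d)\ge2\log^2n$, it is equivalent to $(\log n)/n$.
\end{Corollary}
\begin{proof}
The sampler commutes with complementation, so we may take $d\le n/2$. Then $V\ge d/2$. When $d\to\infty$, both statements follow from Theorem~\ref{main} and~\eqref{regular}. By passing to subsequences, it remains to treat a fixed $d\ge1$. The constants below may depend on $d$.

McKay~\cite{McK} proved that the number of tables with bounded margins $r$, $c$ of total $F$ is
$$
\frac{F!}{\prod r_i!\prod c_j!}\exp\Big(-\frac{\sum r_i(r_i-1)\sum c_j(c_j-1)}{2F^2}+O(1/F)\Big).
$$
Hence, for large $k$, both $\pi_k(t)$ and $q_k(t)$ are proportional to $(1+O(1/k))\prod r_i^{t_i}$. Every state can be completed, by filling the rows cyclically, and for bounded $k$ there are finitely many states up to relabelling and empty rows. So $L_k=1+O(1/k)$ in all states.

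Under the law of the sampler, $L_k$ has conditional mean $1$. Its conditional second and third moments are therefore $1+O(1/k^2)$, and $Z_k=L_{k+1}\cdots L_n$ has bounded third moment. Moreover $L_k=1$ outside the event $\mathcal B_k$ that $r_i^{(k)}\ge2$ for some $i$. Each row is uniform under $\pi$, so $\E(Z_k\mathbf 1_{\mathcal B_k})=\pi(\mathcal B_k)=O(k^2/n)$. By orthogonality of martingale increments and Cauchy--Schwarz,
$$
\Var(X/|\Omega|)\le\sum_k\frac C{k^2}\,\E(Z_k^2\mathbf 1_{\mathcal B_k})\le\sum_k\frac C{k^2}\sqrt{\pi(\mathcal B_k)}=O\Big(\frac{\log n}{\sqrt n}\Big).\qedhere
$$
\end{proof}

\subsection{Unequal column sums}
Let $m=n$ be even and $C\le d\le n/2$. Give half of the rows sum $d+a$ and the others sum $d-a$, with $0\le a\le d/2$. Give half of the columns sum $d+b$ and the others sum $d-b$, with $0\le b\le\kappa d$, and fill the large columns first. Then
$$
V\asymp d,\qquad A\asymp da^2/n^2,\qquad B\asymp d^2/n,\qquad\Delta\le4b.
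$$
The variance $\sigma_k^2$ vanishes for $k\le n/2$, is always $O(b^2)$, and is of order $b^2$ for $k\ge0.6n$. Therefore
$$
\Theta\asymp\bT\asymp\frac{(a^2+d)(b^2+d)^2}{nd^3}+\frac{\log n}n .
$$
For the lower bound on $\Theta$, use the terms $k\le n/2$ of~\eqref{Theta}, and also the terms $0.6n\le k\le0.9n$ when $b^2/d$ is large. For $C$ large and $\kappa$ small, Theorem~\ref{main} and Corollary~\ref{cor:samples} (with $\xi=1/4$) apply. Thus polynomially many samples suffice if and only if $\Theta=O(\log n)$. The table below lists some cases, omitting the term $(\log n)/n$.

\begin{center}
\begin{tabular}{l|c|l}
margins&order of $\Theta$&polynomial if and only if\\ \hline
$a\asymp d$, \ $b=0$&$d/n$&always\\
$a=0$, \ $b\asymp d$&$d^2/n$&$d^2=O(n\log n)$\\
$a\asymp d$, \ $b\asymp d$&$d^3/n$&$d^3=O(n\log n)$\\
$d\asymp n$, \ $a=0$&$b^4/n^3$&$b^4=O(n^3\log n)$\\
$d\asymp n$, \ $a\asymp n$&$1+b^4/n^2$&$b^4=O(n^2\log n)$
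\end{tabular}
\end{center}

\section{Final comments}

\subsection{Typical and atypical margins}
With high probability, all line sums of a uniformly random $n\times n$ binary matrix are $n/2+O(\sqrt{n\log n})$. For such margins, and any order of the columns, $\eps\to0$, $\bb_k=O((\log n)/n)$ and $A=O(\log n)$. The relative variance is then $O((\log n)^3/n)$. So a single run gives an accurate estimate for the margins of almost every square matrix.

On the other hand, the third line of the table shows that $\exp(\kappa n^2)$ samples may be needed when all line sums lie within one percent of $n/2$. This gives a rigorous form to the deterioration on irregular margins observed numerically by Harrison and Miller~\cite{HM}.

\subsection{Margins that are not covered}
Theorem~\ref{main} says nothing when $V$ is below a certain constant, or when $\Delta/V$ is above a certain constant. The examples of~\cite{BSSV} are of this kind. In addition, if $\sigma_k^2$ is very close to $V$ for most $k$, then $\Theta$ may be smaller than the error term, and the theorem only gives an upper bound. We have not analysed the variant of~\cite{CDHL} that avoids failures by means of the Gale--Ryser conditions. Nor have we considered multiway tables or the graph sampler of Blitzstein and Diaconis~\cite{BD}, for which the same question is raised in~\cite{BSSV}.

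\end{document}
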